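\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\fr}{\mathfrak}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sl}{\mathsf{SL}}
\newcommand{\Gl}{\mathsf{GL}}
\newcommand{\Gg}{\mathsf{G}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\Hg}{\mathsf{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
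\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Quaternionic skew-Hermitian symmetric spaces]{Quaternionic skew-Hermitian symmetric spaces from the Bianchi identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the classification, due to Chrysikos and Gregorovi\v{c}, of symmetric spaces with an invariant torsion-free $\SO^*(2n)\Sp(1)$-structure, $n>1$. We also give a short proof of their theorem that homogeneous structures of this type are symmetric. The latter holds locally, and we show by an example that the global statement requires completeness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns connected manifolds $M$ of dimension $4n$, $n>1$, with a torsion-free $\SO^*(2n)\Sp(1)$-structure, called \textsf{quaternionic skew-Hermitian} (\textsf{qs-H}) \textsf{manifolds} \cite{CGW}. Such a structure consists of an almost quaternionic structure $Q\subset\End(TM)$ and a non-degenerate $Q$-Hermitian $2$-form $\om$, both parallel for a torsion-free connection $\nabla$. We call $M$ \textsf{homogeneous} if the automorphisms of $(Q,\om)$ act transitively. We call it a \textsf{qs-H symmetric space} if it is a symmetric space whose symmetries preserve $(Q,\om)$.

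We give new proofs of the two main results of Chrysikos and Gregorovi\v{c} \cite[Theorems 1.1 and 1.2]{CG}.

\begin{theorem}\label{THM1}
A homogeneous qs-H manifold is locally isomorphic to a qs-H symmetric space. Its universal cover is a qs-H symmetric space if and only if $\nabla$ is complete.
\end{theorem}

In \cite{CG} the conclusion is stated without the word ``locally'', although the argument there is local. The word cannot be omitted: Example \ref{incomplete} gives, for every $n>1$, a simply connected homogeneous qs-H manifold which is not a symmetric space. On the other hand, homogeneity can be weakened to the constancy of a single curvature invariant, see Theorem \ref{constant}.

\begin{theorem}\label{THM2}
Up to covering and multiplication of $\om$ by a positive constant, the qs-H symmetric spaces of dimension $4n$ are the following, each entry carrying exactly one structure up to isomorphism.

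\noindent{\rm(1)} The linear model $\Hn^n$.

\noindent{\rm(2)} The spaces with simple transvection algebra
\begin{align*}
M_1&=\SO^*(2n+2)/\SO^*(2n)\U(1),\\
M_2&=\SU(2+p,q)/\mathsf S(\U(2)\times\U(p,q)), && p+q=n,\\
M_3&=\Sl(m+1,\Hn)/\mathsf S(\Gl(1,\Hn)\times\Gl(m,\Hn)), && 2m=n.
\end{align*}
{\rm(3)} For all integers $p,q\geq0$ with $0<p+q\leq\lfloor n/2\rfloor$, a non-semisimple space $\Gg/\Lg$ with Levi decompositions
\[
\Gg=\Sp(p+1,q)\ltimes\mathsf R,\qquad \Lg=(\Sp(1)\times\Sp(p,q))\ltimes\mathsf K .
\]
The groups $\mathsf R$ and $\mathsf K$ are nilpotent, with Lie algebras $\fr r$ and $\fr k=\fr r\cap\fr l$ given in Proposition \ref{nilpotent}. The semisimple factor of $\Gg/\Lg$ is $\Sp(p+1,q)/(\Sp(1)\times\Sp(p,q))$.
\end{theorem}

The semisimple case goes back to \cite{CGW}. The general proof in \cite{CG} lifts $M$ to a parabolic contact geometry, shows that this geometry is flat, and then uses the construction of Cahen and Schwachh\"ofer \cite{CS} and tables of Jordan normal forms in $\fr{so}^*(2n)$. We work instead with the curvature tensor at one point. The first Bianchi identity shows that it is described by a pair $(A,a)\in\fr{so}^*(2n)\oplus\fr{sp}(1)$. It belongs to a symmetric space exactly when $A=0$, or when $a=0$ and $A^2$ is a real scalar. One matrix model then identifies all the resulting spaces. Theorem \ref{THM1} follows from one component of the second Bianchi identity. Apart from basic facts about forms and classical Lie algebras, we quote only the uniqueness of $\nabla$ and Cartan's description of symmetric spaces by their curvature.

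Several ingredients have earlier sources. The description of the curvature tensors is due to Merkulov and Schwachh\"ofer \cite{MS}, see also \cite{CS,CCG}. We prove it directly, using a trace computation familiar in quaternionic geometry \cite{AM}. The idea of showing that the Ricci endomorphism has scalar square, and of splitting into three cases accordingly, is taken from the classification of Ricci-type symplectic symmetric spaces by Cahen, Gutt and Rawnsley \cite{CGR}. The resulting condition on $(A,a)$ corresponds to the matrix equation in \cite[Proposition 5.1]{CG}, and our operator $\eps$ plays the role of the matrix $\tau$ there. Building symmetric pairs from algebras with involution is classical, see for instance \cite{BB}. Homogeneous connections with special symplectic holonomy were studied in \cite{S}, and Theorem \ref{constant} could also be derived from the structure equations of \cite{CS}.

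Section \ref{sec2} fixes notation and reduces Theorem \ref{THM2} to linear algebra. Section \ref{sec3} determines the curvature tensors of qs-H symmetric spaces. These spaces are identified in Sections \ref{sec4} and \ref{sec5}, and Theorem \ref{THM1} is proved in Section \ref{sec6}.

\section{The structure of qs-H symmetric spaces}\label{sec2}

\subsection{The linear model}
Let $V$ be a right $\Hn$-vector space of dimension $n>1$ with a non-degenerate skew-Hermitian form $h$, so that
\[
h(x\lambda,y\mu)=\bar\lambda\,h(x,y)\,\mu,\qquad h(y,x)=-\overline{h(x,y)} .
\]
In each dimension there is one such form up to isometry, and its isometry group is $\SO^*(2n)$. Write $r_\lambda x=x\lambda$ and put
\[
Q=\{r_a: a\in\Im\Hn\},\qquad \om(x,y)=\Re h(x,y)=\tfrac12\big(h(x,y)-h(y,x)\big).
\]
Every tangent space of a qs-H manifold is isomorphic to $(V,Q,\om)$. The stabilizer of $(Q,\om)$ is $\Hg=\SO^*(2n)\Sp(1)$, and its Lie algebra is the sum of ideals $\fr h=\fr{so}^*(2n)\oplus Q$.

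To $A\in\fr{so}^*(2n)$ we attach the quaternionic Hermitian form
\[
b(x,y)=h(Ax,y)=-h(x,Ay).
\]
If $A\neq0$, then $b$ takes every value in $\Hn$. For $u,v\in V$ we define $u\odot v\in\fr{so}^*(2n)$ by
\[
(u\odot v)z=u\,h(v,z)+v\,h(u,z).
\]
Then $[A,u\odot v]=Au\odot v+u\odot Av$.

\subsection{Reduction to the curvature tensor}
We use two standard facts.

\smallskip
\noindent(F1) The torsion-free connection $\nabla$ preserving $(Q,\om)$ is unique \cite{CGW}.

\smallskip
\noindent(F2) A symmetric space has a unique connection invariant under its symmetries. This connection is torsion-free and complete, and has parallel curvature. A tensor $R\in\Lambda^2V^*\otimes\End_\R(V)$ satisfying the first Bianchi identity is the curvature, at a point, of a simply connected symmetric space if and only if
\begin{equation}\label{sym}
R(x,y)\cdot R=0\qquad\text{for all }x,y\in V.
\end{equation}
The transvection algebra of that space is $\fr g=\fr l\oplus V$ with $[x,y]=-R(x,y)$, where the holonomy algebra $\fr l$ is spanned by the $R(x,y)$. For two torsion-free connections with parallel curvature, a linear isomorphism of tangent spaces matching the curvatures is the differential of a local affine isomorphism. This isomorphism is global if both manifolds are complete and simply connected. See \cite[Chapters VI and XI]{KN}.

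\smallskip
Let $\mathcal K$ be the space of $R\in\Lambda^2V^*\otimes\fr h$ satisfying the first Bianchi identity.

\begin{prop}\label{reduction}
Isomorphism classes of simply connected qs-H symmetric spaces correspond bijectively to $\Hg$-orbits of tensors $R\in\mathcal K$ satisfying \eqref{sym}. A qs-H manifold with $\nabla R=0$ is locally isomorphic to one of these spaces, and globally so if it is complete and simply connected.
\end{prop}

\begin{proof}
By (F1), the symmetries of a qs-H symmetric space preserve $\nabla$, so $\nabla$ is the connection of (F2). On any qs-H manifold with $\nabla R=0$, the curvature lies in $\mathcal K$ and satisfies \eqref{sym} by the Ricci identity. Conversely, let $R\in\mathcal K$ satisfy \eqref{sym}. The corresponding simply connected symmetric space has holonomy in $\Hg$, so $(Q,\om)$ extends to it by parallel transport. An affine map preserving parallel structures at one point preserves them everywhere. This applies to the symmetries, whose differential at the centre is $-\id$, and to the affine isomorphisms of (F2).
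\end{proof}

\section{Curvature tensors of qs-H symmetric spaces}\label{sec3}

\subsection{The first Bianchi identity}
For $A\in\fr{so}^*(2n)$ and $a\in\Im\Hn$, let $f(x,y)$ be the operator on $V$, written on the right, given by
\begin{equation}\label{f}
z\cdot f(x,y)=z\,\big(b(x,y)+a\,h(x,y)\big)-(Az)\,h(x,y),
\end{equation}
and put
\begin{equation}\label{Rf}
R_{A,a}(x,y)z=x\cdot f(y,z)-y\cdot f(x,z)+z\cdot\big(f(y,x)-f(x,y)\big).
\end{equation}
The cyclic sum of \eqref{Rf} vanishes term by term. Expanding \eqref{Rf} gives
\begin{equation}\label{R}
\begin{split}
R_{A,a}(x,y)={}&x\odot Ay-y\odot Ax+(xa)\odot y+2\om(x,y)A\\
&-2\,r_{\Im b(x,y)+\om(x,y)a}.
\end{split}
\end{equation}
The first line lies in $\fr{so}^*(2n)$ and the second in $Q$. Hence $R_{A,a}\in\mathcal K$.

\begin{prop}\label{curvature}
The map $A+r_a\mapsto R_{A,a}$ is an $\Hg$-equivariant isomorphism $\fr h\to\mathcal K$.
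\end{prop}

\begin{proof}
Equivariance is read off from \eqref{f} and \eqref{Rf}. If $R_{A,a}=0$, then $\Im b$ takes values in $\R a$ by \eqref{R}. So $A=0$, and then $a=0$. It remains to show $\dim\mathcal K\leq\dim\fr h$. We do this with the Ricci tensor $\Ric(x,y)=\tr(z\mapsto R(z,x)y)$; all traces are real.

\smallskip
\noindent{\bf Claim 1:} {\it For $R\in\mathcal K$ there is $\rho\in\fr h$ with $\Ric(x,y)=\om(\rho x,y)$.}

Take real bases with $\om(e_k,e^l)=\delta_k^l$ and put $\rho=\frac12\sum_kR(e_k,e^k)\in\fr h$. As $\sum_k e_k\otimes e^k$ is skew, the Bianchi identity gives $\rho x=\sum_kR(e_k,x)e^k$. Since $R(e_k,x)$ preserves $\om$, we get $\om(\rho x,y)=\sum_k\om(R(e_k,x)y,e^k)=\Ric(x,y)$.

\smallskip
So it suffices to prove that $\Ric=0$ implies $R=0$. Choose anticommuting complex structures $J_1,J_2,J_3=J_1J_2$ in $Q$, and write the $Q$-part of $R$ as $\sum_\alpha\Omega_\alpha J_\alpha$.

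\smallskip
\noindent{\bf Claim 2:} {\it If $\Ric=0$, then $\Omega_1=\Omega_2=\Omega_3=0$.}

We have $[J_1,R(z,x)]=2\Omega_2(z,x)J_3-2\Omega_3(z,x)J_2$. As $\Ric(x,J_1y)=0$, this gives
\[
t(x,y):=\tr\big(z\mapsto J_1R(z,x)y\big)=2\Omega_2(J_3y,x)-2\Omega_3(J_2y,x).
\]
The Bianchi identity $R(x,y)z=R(z,y)x-R(z,x)y$ yields
\[
-4n\,\Omega_1(x,y)=\tr\big(J_1R(x,y)\big)=t(y,x)-t(x,y).
\]
Replace $y$ by $J_1y$, and put $B_\alpha(x,y)=\Omega_\alpha(x,J_\alpha y)$ and $B=B_1+B_2+B_3$. With the notation $J^*B_\alpha=B_\alpha(J\cdot,J\cdot)$, the identity becomes
\[
(2n-1)B_1+B=-J_3^*B_2-J_2^*B_3 .
\]
Its cyclic permutations hold as well. Choose a Euclidean inner product on $V$ for which the $J_\alpha$ are orthogonal, so that the $J_\alpha^*$ are isometries. Pair the three identities with $B_1,B_2,B_3$ respectively, and add:
\[
(2n-1)\sum_\alpha|B_\alpha|^2+|B|^2\leq\sum_{\alpha\neq\beta}|B_\alpha||B_\beta|\leq2\sum_\alpha|B_\alpha|^2 .
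\]
Since $2n-1>2$, all $B_\alpha$ vanish.

\smallskip
\noindent{\bf Claim 3:} {\it If all $\Omega_\alpha$ vanish, then $R=0$.}

Now $R(x,y)$ commutes with $Q$, so it is skew for each of the metrics $g_\alpha=\om(\cdot,J_\alpha\cdot)$. Thus the usual pair symmetry $g_\alpha(R(x,y)z,w)=g_\alpha(R(z,w)x,y)$ holds. As $J_2^*g_2=g_2$ and $J_2^*g_1=-g_1$, it gives both $R(J_2x,J_2y)=R(x,y)$ and $R(J_2x,J_2y)=-R(x,y)$.
\end{proof}

\subsection{The symmetric tensors}

\begin{prop}\label{dichotomy}
The tensor $R_{A,a}$ satisfies \eqref{sym} if and only if one of the following holds:
\[
{\rm(I)}\ \ a\neq0\ \text{ and }\ A=0;\qquad\qquad
{\rm(II)}\ \ a=0\ \text{ and }\ A^2=d\,\id\ \text{ for some }d\in\R .
\]
\end{prop}

\begin{proof}
By Proposition \ref{curvature}, condition \eqref{sym} says that every $R_{A,a}(x,y)$ commutes with $A$ and with $r_a$. By \eqref{R}, it commutes with $r_a$ exactly when $\Im b(x,y)$ commutes with $a$. For $a\neq0$ this holds for all $x,y$ if and only if $A=0$, which gives (I).

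Let $a=0$ and put $C=A^2$. Then
\[
[A,R_{A,0}(x,y)]=x\odot Cy-y\odot Cx ,
\]
which vanishes if $C$ is a real scalar. Conversely, suppose that it always vanishes. Given $x\neq0$, choose $z$ with $h(x,z)=1$, and put $c=h(Cx,z)$. Taking $y=x\lambda$ with $\lambda\in\{i,j,k\}$ and evaluating on $z$, we find $Cx=x\,\lambda c\lambda^{-1}$. The three conjugates of $c$ therefore agree, so $c$ is real. Thus every vector is an eigenvector of $C$ with real eigenvalue, and $C$ is a real scalar.
\end{proof}

Multiplying $\om$ by $t>0$ leaves the curvature unchanged and replaces $(h,A,a)$ by $(th,A/t,a/t)$. Using this and the action of $\Sp(1)$, we may assume that $a=i$ in case (I) and that $d\in\{-1,1,0\}$ in case (II).

\begin{lem}\label{normal}
The triples $(V,h,A)$ with $A\in\fr{so}^*(2n)$ and $A^2=d\,\id$ are classified as follows.
\begin{itemize}
\item[(a)] For $d=-1$, by the signature $(p,q)$ of $b$, where $p+q=n$. The centralizer of $A$ in $\fr{so}^*(2n)$ is $\fr u(p,q)$.
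\item[(b)] For $d=1$, the dimension $n=2m$ is even and there is one class. The centralizer is $\fr{gl}(m,\Hn)$.
\item[(c)] For $d=0$, by the signature $(p,q)$ of $b$, where $2(p+q)\leq n$. Here $V=U\oplus AU\oplus V_0$, where $h|_U=0$, the form $b|_U$ is non-degenerate of signature $(p,q)$, and $V_0=(U\oplus AU)^\perp\subset\ker A$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The complex subspace $E=\{x:Ax=xi\}$ satisfies $V=E\oplus Ej$. On $E$ we have $b=-ih=-hi$, so $b|_E$ is a complex Hermitian form. An orthonormal basis of $E$ is an $\Hn$-basis of $V$ in which $A=i\,\id$ and $h=i\operatorname{diag}(\pm1,\dots,\pm1)$. The centralizer of $A$ is $\fr u(E,b)$.

(b) The two eigenspaces of $A$ are totally isotropic, and hence dual to each other.

(c) The subspace $AV$ is totally isotropic, with orthogonal space $\ker A$. Choose a totally isotropic $U$ dual to $AV$. Then $V=U\oplus\ker A$, so $AU=AV$ and $b|_U$ is non-degenerate. The triple is determined by $b|_U$ and by the non-degenerate form $h|_{V_0}$, which is unique up to isometry.

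In all cases these descriptions also construct the triples with the stated invariants.
\end{proof}

Together with Proposition \ref{reduction}, this classifies the simply connected qs-H symmetric spaces. The normal forms are inequivalent, because the vanishing of $a$, the sign of $d$ and the signature of $b$ are unchanged by $\Hg$ and by rescaling. The case $A=0$, $a=0$ is the linear model. It remains to compute the transvection algebras in the other cases.

\subsection{A matrix model}
In both cases, the operator \eqref{f} is multiplication by an element of a real algebra $D$ with an involution $*$, over which $V$ is a right module:
\begin{itemize}
\item[(I)] $D=\Hn$, with $\lambda^*=i\bar\lambda i^{-1}$ and $f=ih$.
\item[(II)] $D=\Hn\oplus\Hn\eps$, with $\eps$ central, $\eps^2=d$ and $(\lambda_0+\lambda_1\eps)^*=\bar\lambda_0-\bar\lambda_1\eps$. The module structure is $z\eps=Az$, and $f=b-\eps h$.
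\end{itemize}
In each case $f$ is Hermitian: it is $D$-linear in the second variable, and $f(y,x)=f(x,y)^*$. Give $W=D\oplus V$ the Hermitian form
\[
F(\lambda+z,\mu+w)=\lambda^*\mu+f(z,w),
\]
and let $\fr u(W)$ be the Lie algebra of $D$-linear $F$-skew endomorphisms. Its splitting into diagonal and off-diagonal parts is a symmetric decomposition $\fr u(W)=\fr u_0\oplus\hat V$. Here $\hat V$ consists of the maps
\[
\hat x(\lambda+z)=-f(x,z)+x\lambda,\qquad x\in V .
\]
Thus $\tilde{\fr g}=[\hat V,\hat V]\oplus\hat V$ is an ideal of $\fr u(W)$.

\begin{lem}\label{model}
The transvection algebra belonging to $R_{A,a}$ is $\fr g=\tilde{\fr g}/\fr z$, where $\fr z$ is the centralizer of $\hat V$ in $[\hat V,\hat V]$. The isotropy algebra $\fr l$ is its diagonal part.
\end{lem}

\begin{proof}
We have $[\hat x,\hat y](1)=f(y,x)-f(x,y)$ and $[\hat x,\hat y](z)=-xf(y,z)+yf(x,z)$. So the element $[[\hat x,\hat y],\hat z]$ of $\hat V$ sends $1$ to $-R_{A,a}(x,y)z$, by \eqref{Rf}. Now apply (F2).
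\end{proof}

In case (II), write $F=b_W-\eps h_W$ with $\Hn$-valued forms $b_W$ and $h_W$. These restrict to $b$ and $h$ on $V$. For $\lambda=\lambda_0+\lambda_1\eps$ and $\mu=\mu_0+\mu_1\eps$ in $D$ we have
\begin{equation}\label{forms}
b_W(\lambda,\mu)=\bar\lambda_0\mu_0-d\,\bar\lambda_1\mu_1,\qquad
h_W(\lambda,\mu)=\bar\lambda_1\mu_0-\bar\lambda_0\mu_1 .
\end{equation}
Hence $(W,h_W,\eps)$ is again a triple as in Lemma \ref{normal}, of dimension $n+2$ and with Hermitian form $b_W$. The algebra $\fr u(W)$ is the centralizer of $\eps$ in $\fr{so}^*(2n+4)$.

\section{The semisimple case}\label{sec4}

\begin{prop}\label{simple}
Case {\rm(I)} gives $M_1$. Case {\rm(II)} gives $M_2$ if $d=-1$ and $b$ has signature $(p,q)$, and it gives $M_3$ if $d=1$.
\end{prop}

\begin{proof}
In case (I), $i^{-1}F$ is a non-degenerate skew-Hermitian form on $W\cong\Hn^{n+1}$. In case (II) we apply Lemma \ref{normal} to $W$, $D$ and $V$, using \eqref{forms}. This gives
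\[
\begin{array}{l|l|l}
&\fr u(W)&\fr u_0\\ \hline
{\rm(I)}&\fr{so}^*(2n+2)&\fr u(1)\oplus\fr{so}^*(2n)\\
{\rm(II)},\ d=-1&\fr u(2+p,q)&\fr u(2)\oplus\fr u(p,q)\\
{\rm(II)},\ d=1&\fr{gl}(m+1,\Hn)&\fr{gl}(1,\Hn)\oplus\fr{gl}(m,\Hn)
\end{array}
\]
In each row, $\fr u(W)$ is the sum of its centre, which lies in $\fr u_0$, and its simple derived algebra. The derived algebra therefore contains $\hat V$, and so equals the ideal $\tilde{\fr g}$. Then $\fr z=0$, and Lemma \ref{model} gives the result.
\end{proof}

\section{The non-semisimple case}\label{sec5}

Consider case (II) with $d=0$ and $A\neq0$. With $U$ and $V_0$ as in Lemma \ref{normal}(c), put $P=\Hn\oplus U\subset W$. By \eqref{forms},
\[
W=P\oplus P\eps\oplus V_0,\qquad h_W|_P=0,
\]
and $b_W|_P$ has signature $(p+1,q)$. Let $\Herm(P)$ be the space of $b_W$-self-adjoint $\Hn$-linear endomorphisms of $P$. For $T\in\Hom_\Hn(P,V_0)$, define $T^\dagger:V_0\to P$ by $b_W(u,T^\dagger v)=h(Tu,v)$. Recall that $\dim_\Hn V_0=n-2(p+q)$.

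\begin{prop}\label{nilpotent}
We have $\fr g=\fr{sp}(p+1,q)\ltimes\fr r$ and $\fr l=(\fr{sp}(1)\oplus\fr{sp}(p,q))\ltimes\fr k$, where
\[
\fr r=\big(\Herm(P)/\R\id\big)\oplus\Hom_\Hn(P,V_0),\qquad
\fr k\cong\Herm(U)\oplus\Hom_\Hn(U,V_0).
\]
The algebra $\fr{sp}(p+1,q)=\fr{sp}(P)$ acts on $\fr r$ in the natural way, and the bracket of $\fr r$ is
\begin{equation}\label{bracket}
[(S,T),(S',T')]=(T^\dagger T'-T'^\dagger T,\,0).
\end{equation}
\end{prop}

\begin{proof}
Embed $\fr s=\fr{sp}(P)$ in $\fr u(W)$ by letting it act $D$-linearly on $P\oplus P\eps$ and by zero on $V_0$. Let $\fr n$ be the nilpotent ideal of $\fr u(W)$ whose elements map each term of the flag
\[
W\supset\ker\eps=P\eps\oplus V_0\supset W\eps=P\eps\supset0
\]
into the next. Writing out skewness with respect to $h_W$, we see that the elements of $\fr n$ are the maps
\[
u\mapsto(Su)\eps+Tu,\qquad u\eps\mapsto0,\qquad v\mapsto(T^\dagger v)\eps\qquad(u\in P,\ v\in V_0)
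\]
with $S\in\Herm(P)$ and $T\in\Hom_\Hn(P,V_0)$. Their bracket is \eqref{bracket}. The $\fr s$-invariants in $\fr n$ are the real multiples of $(\id,0)=\eps$. By complete reducibility, $\fr n=[\fr s,\fr n]\oplus\R\eps$.

For $x\in U$ we have $\hat x\in\fr s$. For $x\in\ker A$ we have $\hat x(1)=x$ and $\hat x(z)=\eps h(x,z)$, so $\hat x\in\fr n$. Hence $\tilde{\fr g}\subset\fr s\ltimes\fr n$. Since $U\neq0$, the ideal $\tilde{\fr g}$ meets the simple algebra $\fr s$ non-trivially. It therefore contains $\fr s$ and $[\fr s,\fr n]$, so that
\[
\tilde{\fr g}+\R\eps=\fr s\ltimes\fr n .
\]
The elements of $\fr z$ commute with $\tilde{\fr g}\supset\fr s$, while $\eps$ is central and diagonal. Thus $\fr z=\tilde{\fr g}\cap\R\eps$, and Lemma \ref{model} gives $\fr g=\fr s\ltimes(\fr n/\R\eps)$.

Finally, the diagonal part of $\fr s$ is $\fr{sp}(1)\oplus\fr{sp}(p,q)$. The element $(S,T)$ is diagonal exactly when $S\in\R\oplus\Herm(U)$ and $T|_\Hn=0$. This gives $\fr l$.
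\end{proof}

Passing to the simply connected group $\Gg$ with Lie algebra $\fr g$, and to its connected subgroup $\Lg$ with Lie algebra $\fr l$, we obtain the spaces in part (3) of Theorem \ref{THM2}. That theorem now follows from Section \ref{sec3} and Propositions \ref{reduction}, \ref{simple} and \ref{nilpotent}.

\begin{rem}
The two summands of $\fr r$ are those denoted by $\fr r_{\rm qH}/\fr t$ and $\fr r_{\rm deg}$ in \cite[Examples 5.2 and 5.3]{CG}. The parity of $n$, which separates those two examples, enters here only through $\dim V_0$.
\end{rem}

\section{Homogeneous qs-H manifolds}\label{sec6}

Let $M$ be any qs-H manifold. By Proposition \ref{curvature}, its curvature is $R_{A,a}$ at each point, for a section $A+r_a$ of the bundle with fibre $\fr h$. The length $|a|$ is a well-defined function on $M$. By (F1), it is invariant under local automorphisms.

\begin{theorem}\label{constant}
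If $|a|$ is constant, then $\nabla R=0$.
\end{theorem}

\begin{proof}
Fix a point and identify its tangent space with $V$. Let $A_x+r_{a_x}$ be the covariant derivative of $A+r_a$ in the direction $x$, and let $b_x$ be the Hermitian form of $A_x$. By equivariance, $\nabla_xR=R_{A_x,a_x}$. By \eqref{R}, the $Q$-part of the second Bianchi identity is
\begin{equation}\label{second}
\mathop{\fr S}_{x,y,z}\big(\Im b_x(y,z)+\om(y,z)\,a_x\big)=0,
\end{equation}
where $\fr S$ denotes the cyclic sum. Since $|a|$ is constant, either $a$ vanishes identically, or $a\neq0$ and all $a_x$ are orthogonal to $a$. After changing the identification by an element of $\Sp(1)$, we may assume in both cases that all $a_x$ are orthogonal to $i$. Then \eqref{second} shows that the real trilinear form
\[
\beta(x,y,z)=\Re\big(b_x(y,z)\,i\big)
\]
has vanishing cyclic sum.

Put $J=r_j$ and $K=r_k$. As $j$ anticommutes with $i$, we have $\beta(x,Jy,z)=\beta(x,y,Jz)$. Extend $\beta$ complex trilinearly to $V\otimes_\R\C$, and let $x,y,z$ be eigenvectors of $J$. Then $\beta(x,y,z)=0$ if $y$ and $z$ have different eigenvalues. If their eigenvalues agree but differ from that of $x$, then
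\[
\beta(x,y,z)=-\beta(y,z,x)-\beta(z,x,y)=0 .
\]
So $\beta(x,y,z)$ vanishes unless all three eigenvalues agree. This means that $J$ can be moved freely between the three arguments of $\beta$. The same holds for $K$. Hence
\begin{align*}
\beta(JKx,y,z)&=\beta(Kx,Jy,z)=\beta(x,Jy,Kz)\\
&=\beta(Jx,y,Kz)=\beta(KJx,y,z).
\end{align*}
As $JK=-KJ$, we get $\beta=0$. Replacing $z$ by its quaternionic multiples shows that $b_x=0$, that is, $A_x=0$ for all $x$.

Given $x$, choose $y,z$ which are $\om$-orthogonal to $x$ and satisfy $\om(y,z)=1$. Then \eqref{second} reads $a_x=0$. Thus $\nabla R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
On a homogeneous qs-H manifold $|a|$ is constant, so $\nabla R=0$ by Theorem \ref{constant}. Now apply Proposition \ref{reduction} to $M$ and to its universal cover. Completeness is necessary by (F1) and (F2).
\end{proof}

We end by showing that completeness does not follow from homogeneity. The example is the quaternionic version of the classical half-space bounded by a null hyperplane in Minkowski space; see \cite{B} for such phenomena.

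\begin{example}\label{incomplete}
Since $n>1$, there are $v,w\in V$ with $h(v,v)=h(w,w)=0$ and $h(v,w)=1$. The open subset
\[
M=\{x\in V: h(v,x)\neq0\}\cong(\Hn\setminus\{0\})\times\Hn^{n-1}
\]
of the linear model is a simply connected qs-H manifold. It has the following automorphisms:
\begin{itemize}
\item the translations by $v^\perp$, which are transitive on each level set of $h(v,\cdot)$;
\item the maps $r_\lambda$ with $|\lambda|=1$, which multiply $h(v,\cdot)$ on the right by $\lambda$;
\item for $t>0$, the element of $\SO^*(2n)$ which sends $v$ to $v/t$ and $w$ to $tw$ and fixes $\{v,w\}^\perp$ pointwise; it multiplies $h(v,\cdot)$ by $t$.
\end{itemize}
Hence $M$ is homogeneous. The geodesic $s\mapsto(1-s)w$ leaves $M$ at $s=1$, so $\nabla$ is incomplete. Thus $M$ is not a qs-H symmetric space, even up to covering.
\end{example}

\end{document}
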